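\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RO}{\R_{+}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the negative association property for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk and Wojtaszczyk proved that the absolute values of the coordinates of a uniform random point of a generalized Orlicz ball are negatively associated. We give a short, self-contained proof, which uses neither localization nor the Brunn--Minkowski inequality. Resampling the coordinates one at a time shows that the uniform measure grows stochastically with the level defining the ball. Chebyshev's inequality for monotone functions then gives negative association.

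Wojtaszczyk's extension to weighted measures follows by a change of variables.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation}

We write $\RO=[0,\infty)$, and use $\lambda$ for Lebesgue measure in any dimension and $\1_A$ for the indicator of $A$. For vectors, $x\le y$ means that $x_i\le y_i$ for all $i$. The words {\em increasing} and {\em decreasing} refer to this order and are meant in the weak sense. All sets and functions are Borel. A function $\ell:\RO\to\RO$ is {\em log-concave} if $\ell(\theta a+(1-\theta)b)\ge \ell(a)^\theta\ell(b)^{1-\theta}$ for all $a,b\ge0$ and $0<\theta<1$.

By a {\em Young function} we mean a convex $f:\RO\to[0,\infty]$ which vanishes at $0$, does not vanish identically, and is finite at some positive point. Young functions $f_1,\ldots,f_n$ determine the {\em generalized Orlicz ball}
$$K=\Big\{x\in\R^n:\ \sum_{i=1}^n f_i(|x_i|)\le 1\Big\}.$$

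Random variables $X_1,\ldots,X_n$ are {\em negatively associated} if
\begin{equation}\label{NA}
\cov\big(\phi((X_i)_{i\in I}),\,\psi((X_j)_{j\in J})\big)\le0
\end{equation}
whenever $I,J\subset\{1,\ldots,n\}$ are disjoint and $\phi,\psi$ are bounded and increasing.

\subsection{Results}

The case of (\ref{NA}) in which $I$ and $J$ are singletons was settled for the absolute coordinates of $\ell_p^n$ balls by Ball and Perissinaki \cite{BP}, and for those of generalized Orlicz balls by Wojtaszczyk \cite{W07}. The full statement is the main theorem of Pilipczuk and Wojtaszczyk \cite{PW}.

\begin{thm}\label{main}
If $(X_1,\ldots,X_n)$ is uniformly distributed on a generalized Orlicz ball, then $|X_1|,\ldots,|X_n|$ are negatively associated.
\end{thm}

The proof in \cite{PW} cuts the ball into thin pieces by transfinite induction. The simplest earlier proof that we know is due to Wojtaszczyk \cite{W09}, and replaces this construction by a localization lemma in the spirit of \cite{KLS}. It still needs an induction on dimension within a class of weighted measures closed under certain sections, a compactness argument for the limits of thin pieces, and the Pr\'ekopa--Leindler inequality.

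The proof below needs none of these. It rests on one inequality for functions of one variable (Lemma \ref{one}) and on the convergence of a simple Markov chain (Lemma \ref{conv}). Only the following property of Young functions plays a role.

\begin{Def}
A function $f:\RO\to[0,\infty]$ is {\em admissible} if there is a log-concave $\ell:\RO\to\RO$, positive on $(0,\infty)$, such that for all $x,b\ge0$
\begin{equation}\label{inverse}
f(x)\le b\iff x\le\ell(b).
\end{equation}
We call $\ell$ the {\em inverse} of $f$.
\end{Def}

It follows from (\ref{inverse}) that $f(0)=0$ and that $f$ and $\ell$ are increasing. Convexity is not required: for example, $x^p$ is admissible for every $p>0$. We shall obtain Theorem \ref{main} as a special case of the next result.

\begin{thm}\label{general}
Let $f_1,\ldots,f_n$ be admissible and let $t>0$. Then the coordinates of a uniform random point of $\{x\in\RO^n:\sum_i f_i(x_i)\le t\}$ are negatively associated.
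\end{thm}

This also covers the weighted measures of \cite{W09}, where the function $m$ below is taken to have compact support.

\begin{thm}\label{weighted}
Let $f_1,\ldots,f_n$ be Young functions and let $w_1,\ldots,w_n,m:\RO\to\RO$ be log-concave, with $m$ decreasing. Put $m(\infty)=0$. If a random vector $X$ in $\RO^n$ has density proportional to
$$m\Big(\sum_{i=1}^n f_i(x_i)\Big)\prod_{i=1}^n w_i(x_i),$$
then its coordinates are negatively associated.
\end{thm}

Section 2 reduces Theorem \ref{main} to Theorem \ref{general} and collects the one-dimensional facts. Section 3 proves Theorem \ref{general}. Section 4 deduces Theorem \ref{weighted} and is not needed for Theorem \ref{main}.

\subsection{Motivations}

Negative association allows many estimates for independent variables to be carried over to dependent ones. In \cite{PW}, Theorem \ref{main} yields moment comparisons and, through the inequalities of Shao \cite{Shao}, concentration of the Euclidean norm. More recently, Bednorz, Martynek and Meller \cite{BMM2} derived Sudakov minoration for unconditional log-concave vectors whose absolute coordinates are negatively associated.

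There is also a classical model which suggests that a short proof should exist. Efron \cite{Efron} showed that independent variables with log-concave densities, conditioned on their sum, increase stochastically with the value of the sum. Joag-Dev and Proschan \cite{JP} deduced from this that the conditioned variables are negatively associated. Their theorem does not apply directly here: already for $f(x)=x^p$ with $p>1$, the image of Lebesgue measure under $f$ has density proportional to $y^{1/p-1}$, which is not log-concave. We shall see that the same two-step plan works when the sum is conditioned to be {\em at most} a given value.

\subsection{Acknowledgements}

Besides the plan taken from \cite{Efron,JP}, we owe the following to earlier work. Proving stochastic domination by coupling two Markov chains is the method of Holley \cite{Holley}, which Liggett \cite{Liggett} applied to results of Efron's type. The proof of Lemma \ref{conv} is Doeblin's classical argument.

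The statement of Proposition \ref{mono} is known for Young functions. It is essentially the intermediate result of \cite[Section 7.1]{PW}, obtained there by the transfinite construction. Bednorz, Martynek and Meller \cite[Section 5]{BMM1} proved it for finite, strictly increasing Young functions, using Pr\'ekopa's theorem and a sequential quantile coupling. Their coupling maintains the same two inequalities as (\ref{order}) below, and it is the closest precedent for our argument. They apply it to Sudakov minoration and quote negative association as a separate known fact.

What we add is the proof of Proposition \ref{mono} by resampling, and the observation of Section 3.4 that this proposition alone implies the whole theorem.

\section{Easy facts}

\subsection{Simplifying}

\begin{lemma}\label{young}
After a change of its value at no more than one point, a Young function becomes an admissible Young function with a concave inverse.
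\end{lemma}

\begin{proof}
A Young function $f$ is increasing, tends to $\infty$ at $\infty$, and is continuous on $[0,r)$, where $r=\sup\{x:f(x)<\infty\}>0$. If $r<\infty$, redefine $f(r)$ as the left limit of $f$ at $r$; this preserves convexity. Now each set $\{f\le b\}$, $b\ge0$, is a compact interval $[0,\ell(b)]$, and $\ell(b)>0$ for $b>0$. By convexity,
$$f\big(\theta\ell(a)+(1-\theta)\ell(b)\big)\le\theta a+(1-\theta)b\qquad(0<\theta<1).$$
Thus $\ell$ is concave, and in particular log-concave.
\end{proof}

These changes alter a generalized Orlicz ball $K$ only by a null set. If $X$ is uniform on $K$, then $(|X_1|,\ldots,|X_n|)$ is uniform on $K\cap\RO^n$. Hence Theorem \ref{main} follows from Theorem \ref{general} with $t=1$.

\subsection{Two inequalities in one variable}

The first inequality is Chebyshev's.

\begin{fact}\label{cheb}
Let $T$ be a random variable with values in an interval, on which $\alpha$ is bounded and increasing and $p$ is bounded and decreasing. Then $\E\,\alpha(T)p(T)\le\E\alpha(T)\,\E p(T)$.
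\end{fact}

\begin{proof}
Take expectations in $(\alpha(T)-\alpha(T'))(p(T)-p(T'))\le0$, where $T'$ is an independent copy of $T$.
\end{proof}

The second is the only place in the proof of Theorem \ref{general} where log-concavity is used.

\begin{lemma}\label{one}
Let $f$ be admissible with inverse $\ell$, and let $u\in[0,1]$. Then the function $b\mapsto b-f(u\ell(b))$ is non-negative and increasing on $\RO$.
\end{lemma}

\begin{proof}
Non-negativity follows from (\ref{inverse}), since $u\ell(b)\le\ell(b)$. In particular the function vanishes at $0$, so it remains to compare its values at $0<b<b'$. Put $a=b-f(u\ell(b))\in[0,b]$. By (\ref{inverse}), $u\ell(b)\le\ell(b-a)$. The points $b$ and $b'-a$ lie in $[b-a,b']$ and have the same sum as its endpoints, so log-concavity gives $\ell(b-a)\ell(b')\le\ell(b)\ell(b'-a)$. Therefore
$$u\ell(b')\le\frac{\ell(b-a)\,\ell(b')}{\ell(b)}\le\ell(b'-a).$$
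By (\ref{inverse}) again, $f(u\ell(b'))\le b'-a$, that is, $b'-f(u\ell(b'))\ge a$.
\end{proof}

\section{The generalized Orlicz ball case}

\subsection{Idea of the proof}

Fix admissible functions $f_1,\ldots,f_n$ with inverses $\ell_1,\ldots,\ell_n$. For $t\ge0$ put
$$F(x)=\sum_{i=1}^n f_i(x_i),\qquad K_t=\{x\in\RO^n:F(x)\le t\},\qquad V(t)=\lambda(K_t).$$
The set $K_t$ lies between the boxes $\prod_i[0,\ell_i(t/n)]$ and $\prod_i[0,\ell_i(t)]$. So $V(t)$ is finite, and it is positive for $t>0$. Whenever $V(t)>0$, let $\mu_t$ be the uniform probability measure on $K_t$.

Think of $t$ as a budget, and call $t-F(x)$ the {\em slack} of a point $x\in K_t$. Resampling the coordinate $x_i$ pools its cost $f_i(x_i)$ with the slack and divides the pool anew. Lemma \ref{one} says that a larger pool leaves a larger slack, and it clearly gives a larger coordinate. Repeating this operation will show that $\mu_t$ increases stochastically with $t$. Negative association follows because two blocks of coordinates interact only through the budget that each leaves to the other.

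\subsection{Resampling the coordinates}

For $x\in K_t$, the values of the $i$-th coordinate which keep the point in $K_t$ form the interval $[0,\ell_i(b)]$, where
\begin{equation}\label{pool}
b=t-\sum_{j\ne i}f_j(x_j)=\big(t-F(x)\big)+f_i(x_i).
\end{equation}
A {\em step} in direction $i$ replaces $x_i$ by $U\ell_i(b)$, where $U$ is uniform on $[0,1]$ and independent of the past. A {\em sweep} consists of steps in directions $1,\ldots,n$, in this order. This Markov chain is the usual Gibbs sampler on $K_t$.

\begin{lemma}\label{conv}
Suppose $V(t)>0$, and let $\xi_k$ be the position after $k$ sweeps, started from any point of $K_t$. Then $\E\phi(\xi_k)\to\int\phi\,d\mu_t$ for every bounded $\phi$.
\end{lemma}

\begin{proof}
The set $K_t$ is bounded and contains a point with positive coordinates, so we can choose $\eps,L>0$ with $B:=[0,\eps]^n\subset K_t\subset[0,L]^n$. Every new coordinate is at most $UL$. Hence, from any starting point, a sweep ends in $B$ with probability at least $(\eps/L)^n$.

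In a step from a point of $B$ we have $\eps\le\ell_i(b)\le L$. The new coordinate therefore has density at least $1/L$ on $[0,\eps]$, and if it falls there the point stays in $B$. So a sweep started in $B$ ends in a given set $A\subset B$ with probability at least $\lambda(A)/L^n$. Consequently, the law after two sweeps from any point is at least $\delta=(\eps/L)^{2n}$ times the uniform probability measure on $B$.

Let $Q\phi(x)$ be the expectation of $\phi$ after one sweep from $x$, and let $\osc\phi=\sup_{K_t}\phi-\inf_{K_t}\phi$. The lower bound just proved gives $\osc Q^2\phi\le(1-\delta)\osc\phi$, so $\osc Q^k\phi\to0$. By Fubini's theorem every step preserves $\mu_t$, so $Q^k\phi$ and $\phi$ have the same $\mu_t$-integral. Thus $|Q^k\phi(x)-\int\phi\,d\mu_t|\le\osc Q^k\phi\to0$.
\end{proof}

\subsection{Monotonicity in the budget}

\begin{prop}\label{mono}
If $s\le t$ and $V(s)>0$, then $\int\phi\,d\mu_s\le\int\phi\,d\mu_t$ for every bounded increasing $\phi:\RO^n\to\R$.
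\end{prop}

\begin{proof}
Run the chain in $K_s$ and the chain in $K_t$, both from the origin, using the same variable $U$ in corresponding steps. We claim that their positions $x$ and $x'$ always satisfy
\begin{equation}\label{order}
x\le x'\qquad\text{and}\qquad s-F(x)\le t-F(x').
\end{equation}
This is true at the start. If it is true before a step in direction $i$, then the corresponding numbers (\ref{pool}) satisfy $b\le b'$. The new coordinates are $U\ell_i(b)\le U\ell_i(b')$, and by Lemma \ref{one} the new slacks are
$$b-f_i(U\ell_i(b))\le b'-f_i(U\ell_i(b')).$$
This proves the claim. So $\phi(x)\le\phi(x')$ after every sweep. Take expectations and apply Lemma \ref{conv} to both chains.
\end{proof}

\subsection{From monotonicity to negative association}

\begin{proof}[Proof of Theorem \ref{general}]
In (\ref{NA}) we may assume that $I$ and $J$ are non-empty and together contain all the indices, as $\psi$ may ignore some of its arguments. We may also assume that $0\le\psi\le1$. Write the random point as $(X,Y)$ according to these two blocks. It is uniform on
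$$\{(x,y):F(x)+G(y)\le t\},$$
where $F$ and $G$ now denote the sums of the $f_i$ over $I$ and over $J$. Let $K_r$, $V(r)$ and $\mu_r$ refer to $F$, and let $\nu_r$ be the uniform probability measure on $\{G\le r\}$, when this set has positive volume. Put $T=t-G(Y)$. By Fubini's theorem, $V(T)>0$ almost surely and the law of $X$ given $Y$ is $\mu_T$. Likewise, the law of $Y$ given $X$ is $\nu_{t-F(X)}$.

We first show that
\begin{equation}\label{level}
\cov\big(\phi(X),\1_{\{F(X)\le s\}}\big)\le0\qquad\text{for every }s\ge0.
\end{equation}
If $V(s)=0$, the event is null. Otherwise, on the interval $\{r:V(r)>0\}$ define
$$\alpha(r)=\int\phi\,d\mu_r,\qquad p(r)=\mu_r(K_s)=\min\{1,V(s)/V(r)\}.$$
The function $\alpha$ is increasing by Proposition \ref{mono}, and $p$ is decreasing. Since $K_r\cap K_s=K_{\min\{r,s\}}$,
$$\int_{K_s}\phi\,d\mu_r=\alpha(\min\{r,s\})\,p(r)\le\alpha(r)\,p(r).$$
Conditioning on $Y$ and using Fact \ref{cheb}, we get
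$$\E\,\phi(X)\1_{\{F(X)\le s\}}\le\E\,\alpha(T)p(T)\le\E\alpha(T)\,\E p(T)=\E\phi(X)\;\P(F(X)\le s).$$
This is (\ref{level}). Letting the level increase to $s$ gives the same inequality for the event $\{F(X)<s\}$.

Now put $h(s)=\int\psi\,d\nu_{t-s}$ for those $s\ge0$ for which $\nu_{t-s}$ is defined; they form the interval $[0,t)$ or $[0,t]$. Put $h(s)=0$ for larger $s$. Then $\E(\psi(Y)\mid X)=h(F(X))$, and $h:\RO\to[0,1]$ is decreasing by Proposition \ref{mono} applied to $G$. For $c\ge0$ the set $\{h>c\}$ is therefore empty or of the form $[0,s]$ or $[0,s)$. Hence
\begin{align*}
\cov\big(\phi(X),\psi(Y)\big)&=\cov\big(\phi(X),h(F(X))\big)\\
&=\int_0^1\cov\big(\phi(X),\1_{\{h(F(X))>c\}}\big)\,dc\le0.\qedhere
\end{align*}
\end{proof}

With this, Theorem \ref{main} is proved as well.

\section{The weighted case}

We absorb each weight $w_i$ by reparametrizing the $i$-th axis, and we absorb $m$ by adding one coordinate.

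\begin{proof}[Proof of Theorem \ref{weighted}]
Let $a_i=\inf\{x:w_i(x)>0\}$. As the density has positive integral, $\{w_i>0\}$ is a non-degenerate interval and $f_i$ is finite somewhere to the right of $a_i$. Replace $X_i$ by $X_i-a_i$. This replaces $w_i$ by $w_i(a_i+\cdot)$, $f_i$ by $f_i(a_i+\cdot)-f_i(a_i)$ and $m$ by $m(\sum_if_i(a_i)+\cdot)$, and the hypotheses are preserved. So we may assume that all $a_i=0$. By Lemma \ref{young} we may also assume that each $f_i$ is admissible with a concave inverse $\ell_i$. As before, write $F(x)=\sum_if_i(x_i)$.

The function $W_i(x)=\int_0^xw_i$ is finite, continuous, increasing, and positive for $x>0$. It is also log-concave. Indeed, on the interval $\{w_i>0\}$ the ratio
$$\frac{W_i(x)}{w_i(x)}=\int_0^x\frac{w_i(x-v)}{w_i(x)}\,dv$$
increases with $x$ by the log-concavity of $w_i$, so $w_i/W_i$ is decreasing on $(0,\infty)$. Put $q_i(v)=\inf\{x\ge0:W_i(x)\ge v\}$, with $\inf\emptyset=\infty$. Then $q_i(v)\le x$ if and only if $v\le W_i(x)$. Thus $q_i$ is increasing and carries Lebesgue measure on $\{q_i<\infty\}$ to $w_i(x)\,dx$. Let $g_i=f_i\circ q_i$, where $f_i(\infty)=\infty$. We have
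$$g_i(v)\le b\iff q_i(v)\le\ell_i(b)\iff v\le W_i(\ell_i(b)).$$
Since $W_i$ is increasing and log-concave and $\ell_i$ is concave, $W_i\circ\ell_i$ is log-concave. So $g_i$ is admissible.

Let $\tau=\sup\{s:m(s)>0\}$. If $\tau=0$, the density is proportional to $\prod_iw_i(x_i)\1_{\{f_i(x_i)=0\}}$, so the coordinates are independent and we are done. Otherwise fix $0<t<\tau$. Being decreasing and log-concave, $m$ is positive and continuous on $[0,t]$. Hence $\ell_0(b)=m(\max\{t-b,0\})$ is positive, continuous, increasing and log-concave on $\RO$. It is therefore the inverse of the admissible function $g_0(v)=\inf\{b\ge0:\ell_0(b)\ge v\}$.

Let $(Z_0,\ldots,Z_n)$ be uniform on $\{z\in\RO^{n+1}:\sum_{i=0}^ng_i(z_i)\le t\}$. Its coordinates are negatively associated by Theorem \ref{general}. Integrating out $z_0$ shows that $(Z_1,\ldots,Z_n)$ has density proportional to $m(\sigma)\1_{\{\sigma\le t\}}$, where $\sigma=\sum_{i=1}^ng_i(z_i)$. Thus $(q_1(Z_1),\ldots,q_n(Z_n))$ has the law of $X$ conditioned on $F(X)\le t$. As the $q_i$ are increasing, this conditional law satisfies (\ref{NA}).

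Finally, $F(X)<\tau$ almost surely. For $\tau=\infty$ this holds because $m(\infty)=0$. For $\tau<\infty$, the inequality $F(\theta x)\le\theta F(x)$, $0\le\theta\le1$, shows that $\{F=\tau\}$ meets each ray from the origin at most once, and so is a null set. Hence the conditional laws converge to the law of $X$ in total variation as $t\uparrow\tau$, and (\ref{NA}) passes to the limit.
\end{proof}

\end{document}
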